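\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{proc}{Procedure}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\I}{\mathbf{I}}

\title{Controlling the false discovery rate in enrichment analysis of overlapping gene sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A list of genes is commonly interpreted by computing a hypergeometric p-value for each of thousands of overlapping gene sets, and passing these to the Benjamini--Hochberg procedure. We show that this practice does not control the false discovery rate, even when the genes are independent. For long lists and relatively small sets, its worst-case rate at nominal level $q$ is asymptotic to $q\log(1/q)$ as $q\to0$, and exceeds $0.10$ at $q=0.05$. We then present a remedy: delete about $\sqrt n$ of the $n$ listed genes at random, and use binomial p-values. This controls the false discovery rate in finite samples for every collection of sets, with no logarithmic correction. In the same asymptotic regime it retains all but a vanishing fraction of the discoveries that the usual analysis makes at any lower level.
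\end{abstract}

\section{Introduction}
Many genomic experiments end with a list of genes, such as those found to be differentially expressed. To give the list a biological meaning, the investigator compares it with a collection of gene sets, such as pathways or Gene Ontology terms, and asks which sets are over-represented in it (see Khatri et al., 2012, for a review). Each set receives a p-value from the one-sided Fisher exact test. Widely used software (e.g.\ Maere et al., 2005, Yu et al., 2012) then applies the procedure of Benjamini and Hochberg (1995), BH hereafter, with the aim of controlling the false discovery rate (FDR).

Whether this aim is achieved is not answered by the existing theory. The BH procedure is valid under positive regression dependence (Benjamini and Yekutieli, 2001), and bounds on its FDR are available under negative dependence (Chi et al., 2025). Here both kinds of dependence are present: sets sharing many genes tend to be over-represented together, while disjoint sets compete for the places on the list. The concern is an old one, and led Reimand et al.\ (2007) to a correction calibrated by simulation. To our knowledge, the only guarantee for BH that covers all collections of sets is the one for arbitrary dependence. It requires dividing the level by $\sum_{i=1}^m1/i$, where $m$ is the number of sets, that is by about 9 for 5000 sets.

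Formally, there are $N$ genes, and the list $D$ is a random subset of size $n$, where $1\le n<N$. If the size is random we condition on it. The hypergeometric test is exact when all lists are equally likely. In order to allow for some sets to be enriched, we make the following definition.

\begin{defn}\label{back}
Gene $g$ is a \emph{background gene} if replacing it by another gene never makes a list less likely:
\begin{equation}\label{swap}
\Pr(D=d)\le\Pr\big(D=(d\setminus\{g\})\cup\{h\}\big)\qquad\text{whenever }g\in d,\ h\notin d.
\end{equation}
\end{defn}

For instance, suppose that the genes enter the list independently, gene $g$ with odds $w_g$. Given the size of the list, $\Pr(D=d)$ is proportional to $\prod_{g\in d}w_g$, and the background genes are those with the lowest, baseline, odds. Definition \ref{back} is more general, since it allows the other genes to be dependent. Applying (\ref{swap}) in both directions shows that the distribution of $D$ is invariant under permutations of the background genes.

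Let $A_1,\ldots,A_m$ be any fixed sets of genes. The null hypothesis $H_{0i}$ states that all the genes in $A_i$ are background genes, and $m_0$ is the number of true null hypotheses. Let $H(j;a)$ be the probability that a uniformly chosen list of size $n$ contains at least $j$ genes from a given set of size $a$. The usual p-values are
\[
p_i=H(|D\cap A_i|;|A_i|),\qquad i=1,\ldots,m.
\]
The BH procedure at level $q$ finds the largest $R\ge0$ such that at least $R$ p-values are at most $qR/m$, and rejects the corresponding $R$ hypotheses. If $V$ of them are true, then $\FDP=V/\max(R,1)$ and $\FDR=E(\FDP)$. We refer to BH applied to $p_1,\ldots,p_m$ as the \emph{usual analysis}. The effect of the competition between sets can be seen in a very small example.

\begin{ex}
Let $N=4$, $n=2$, $A_1=\{1,2\}$ and $A_2=\{3,4\}$, with all lists equally likely. If the list is one of the two sets, that set has p-value $1/6$. Otherwise both p-values are $5/6$. At $q=5/6$ a rejection is made in either case, so $\FDR=1$.
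\end{ex}

One might hope that such a failure needs a high level, a short list, or sets that make up much of the genome. We therefore study sequences of problems in which the list is long and each set is a small part of the genome. Let $f=\max_i|A_i|/N$. We call a sequence \emph{regular} if $m\ge2$, $n\le N/2$, and
\begin{equation}\label{reg}
f\log m\to0,\qquad (\log m)^2/n\to0 .
\end{equation}
No condition is placed on the overlaps. When all lists are equally likely, the negative correlations between the counts $|D\cap A_i|$ tend to zero along such a sequence. Nevertheless, Table \ref{tab} shows that the FDR can remain well above $q$.

\begin{table}[h]
\begin{center}
\begin{tabular}{cccc}
$q$ & lower bound & upper bound & $c$\\
0.1 & 0.160 & 0.331 & 0.38\\
0.05 & 0.106 & 0.200 & 0.33\\
0.01 & 0.033 & 0.057 & 0.24\\
0.001 & 0.0052 & 0.0080 & 0.165
\end{tabular}
\caption{Bounds on the largest limiting FDR of the usual analysis over regular sequences, from Theorems \ref{upper} and \ref{lower}. The last column is the constant used in Theorem \ref{lower}.}\label{tab}
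\end{center}
\end{table}

Our main result is that a slight random thinning of the list restores control. Theorem \ref{main} shows that after thinning the BH procedure has $\FDR\le qm_0/m$, for all $N$, $n$ and $m$ and all collections of sets. Theorem \ref{power} shows that along regular sequences this costs asymptotically nothing. Theorems \ref{upper} and \ref{lower} show that without thinning the worst-case inflation is a factor of $(1+o(1))\log(1/q)$ as $q\to0$.

\section{Testing after thinning the list}
Proofs of FDR control usually fix the data that do not belong to a given hypothesis, and let its own data vary. With a list of fixed size this cannot be done, because the part of the list outside $A_i$ determines the count inside $A_i$. We therefore make the size random, in such a way that the outside says little about the inside. Let $B_\pi(j;a)=\Pr(\Bin(a,\pi)\ge j)$.

\begin{proc}[Thinned BH Procedure]\label{thin} $\,$

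\noindent 1. Independently of the data, draw $\Delta\in\{0,\ldots,n\}$ with $\Pr(\Delta=k)$ proportional to $(1+n^{-1/2})^{-k}$. Delete $\Delta$ uniformly chosen genes from $D$, and call the remaining list $\widetilde D$.

\noindent 2. Compute
\[
\tilde p_i=B_\pi(|\widetilde D\cap A_i|;|A_i|),\qquad\text{where }\ \pi=\frac{n+\sqrt n}{N+1+\sqrt n}.
\]
3. Apply the BH procedure at level $q$ to $\tilde p_1,\ldots,\tilde p_m$.
\end{proc}

Since $\Delta$ is a truncated geometric variable, $E(\Delta)\le\sqrt n$. For a list of 500 genes out of 20,000, about 22 genes are deleted on average, and the rate $n/N=0.025$ is replaced by $\pi=0.0261$. Neither choice depends on the gene sets or on their number.

\begin{thm}\label{main}
For any distribution of the list, any sets $A_1,\ldots,A_m$ and any $q>0$, the Thinned BH Procedure satisfies $\FDR\le qm_0/m$.
\end{thm}

\begin{proof}
We first bound the odds that a background gene is on the thinned list, given the status of all the other genes. Let $d$ be a set of $k<n$ genes, and let $g\notin d$ be a background gene. For any other $h\notin d$,
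\[
\Pr(d\cup\{g\}\subseteq D)\le\Pr(d\cup\{h\}\subseteq D).
\]
Indeed, lists containing both $g$ and $h$ contribute equally to the two sides, and (\ref{swap}) applies to the remaining ones. Summing over all the $N-k$ genes $h\notin d$, including $g$, gives
\begin{equation}\label{incl}
(N-k)\Pr(d\cup\{g\}\subseteq D)\le(n-k)\Pr(d\subseteq D).
\end{equation}
By construction, $\Pr(\widetilde D=d)=\Pr(\Delta=n-k)\Pr(d\subseteq D)/\binom nk$, and similarly for $d\cup\{g\}$. Together with (\ref{incl}) this yields
\begin{equation}\label{odds}
\Pr(\widetilde D=d\cup\{g\})\le\Big(1+\frac1{\sqrt n}\Big)\frac{k+1}{N-k}\Pr(\widetilde D=d)\le\frac{\pi}{1-\pi}\Pr(\widetilde D=d),
\end{equation}
because $k\le n-1$ and $\pi/(1-\pi)=(n+\sqrt n)/(N-n+1)$. The inequality between the outer terms also holds for $k\ge n$, when the left side is zero.

Now let $H_{0i}$ be true, and write $a=|A_i|$ and $J=|\widetilde D\cap A_i|$. In the rest of the proof we condition on $\widetilde D\setminus A_i$. Given $J$, the set $\widetilde D\cap A_i$ is a uniformly chosen subset of $A_i$ of size $J$. Hence (\ref{odds}) implies
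\[
\Pr(J=j+1)\Big/\binom a{j+1}\le\frac{\pi}{1-\pi}\,\Pr(J=j)\Big/\binom aj,\qquad 0\le j<a.
\]
The likelihood ratio of $J$ to $\Bin(a,\pi)$ is thus nonincreasing, so $J$ is stochastically smaller than $\Bin(a,\pi)$. Consequently, conditionally on $\widetilde D\setminus A_i$,
\begin{equation}\label{valid}
\Pr(\tilde p_i\le t)\le t\qquad\text{for all }t\ge0.
\end{equation}

We may represent $\widetilde D\cap A_i$ as the first $J$ genes in a uniformly random ordering of $A_i$, independent of $J$. Condition on this ordering too, which leaves (\ref{valid}) in force. All the p-values $\tilde p_1,\ldots,\tilde p_m$ are now nonincreasing functions of $J$, so the number of rejections $R(J)$ is nondecreasing.

We finish with the minimal-count device of Benjamini and Yekutieli (2005), used for groups of hypotheses by Benjamini and Bogomolov (2014). If no value of $J$ leads to the rejection of $H_{0i}$, this hypothesis contributes nothing to the FDP. Otherwise let $j^*$ be the smallest such value, and let $R_{min}=R(j^*)\ge1$. Whenever $H_{0i}$ is rejected we have $J\ge j^*$, and therefore $R\ge R_{min}$ and $\tilde p_i\le B_\pi(j^*;a)\le qR_{min}/m$. By (\ref{valid}),
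\[
E\left(\frac{\I_{\{H_{0i}\text{ rejected}\}}}{\max(R,1)}\right)\le\frac{\Pr(\tilde p_i\le qR_{min}/m)}{R_{min}}\le\frac qm.
\]
Removing the conditioning and summing over the true null hypotheses gives the result.
\end{proof}

We turn to the price of thinning. The next proposition says that a p-value below a relevant threshold is unlikely to rise much above it. It holds for every observed list, so no assumption on the alternatives is involved.

\begin{prop}\label{surv}
Fix $\varepsilon\in(0,1)$ and $\gamma>0$. Along any regular sequence there are numbers $\eta\to0$ such that for every list $d$, every $i$ and every $t\ge\gamma/m$, if $p_i\le t$ when $D=d$, then
\[
\Pr\big(\tilde p_i>(1+\varepsilon)t\mid D=d\big)\le\eta .
\]
\end{prop}

The proof is in Appendix A. The proposition leads to a direct comparison of the two sets of discoveries.

\begin{thm}\label{power}
Fix $q\in(0,1)$ and $\varepsilon\in(0,1/2)$. Let $\mathcal R$ be the set of hypotheses rejected by the usual analysis at level $(1-2\varepsilon)q$, and $\widetilde{\mathcal R}$ the set rejected by the Thinned BH Procedure at level $q$. Along any regular sequence,
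\[
\min_d\ \Pr\big(|\widetilde{\mathcal R}\cap\mathcal R|\ge(1-\varepsilon)|\mathcal R|\ \big|\ D=d\big)\to1 .
\]
The same holds with $1-\varepsilon$ replaced by any larger constant below 1.
\end{thm}

\begin{proof}
Fix $\delta\in(0,\varepsilon]$ and a list with $r=|\mathcal R|\ge1$. Each $i\in\mathcal R$ has $p_i\le t=(1-2\varepsilon)qr/m$. By Proposition \ref{surv} and Markov's inequality, with probability at least $1-\eta/\delta$, at least $(1-\delta)r$ of these hypotheses have
\[
\tilde p_i\le(1+\varepsilon)t\le q(1-\delta)r/m .
\]
The BH procedure at level $q$ then rejects all of them.
\end{proof}

\section{The error-rate of the usual analysis}
The results of Section 2 also give information on the unthinned p-values. For $t>0$, let $E_t$ be the event that for some $v\ge1$, at least $v$ true null hypotheses have $p_i\le vt/m$. When all the hypotheses are true, this is the rejection event of the test of Simes (1986).

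\begin{prop}\label{simes}
Along any regular sequence, $\limsup\Pr(E_t)\le t$ for each fixed $t>0$.
\end{prop}

\begin{proof}
Fix $\varepsilon\in(0,1)$, and let $\beta=t(1+\varepsilon)/\{(1-\varepsilon)m\}$. Let $\widetilde E$ be the event that for some $v\ge1$, at least $v$ true null hypotheses have $\tilde p_i\le v\beta$. Theorem \ref{main}, applied to the true null hypotheses alone at level $m_0\beta$, gives $\Pr(\widetilde E)\le m\beta$.

Take a list for which $E_t$ occurs, with a corresponding $v$. By Proposition \ref{surv} and Markov's inequality, with conditional probability at least $1-\eta/\varepsilon$, at least $(1-\varepsilon)v$ true null hypotheses have $\tilde p_i\le(1+\varepsilon)vt/m=(1-\varepsilon)v\beta$. In that case $\widetilde E$ occurs. Hence $(1-\eta/\varepsilon)\Pr(E_t)\le m\beta$. Pass to the limit and then let $\varepsilon\to0$.
\end{proof}

\begin{thm}\label{upper}
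Along any regular sequence, the usual analysis at level $q\in(0,1)$ satisfies
\[
\limsup\FDR\le q\{1+\log(1/q)\}.
\]
If all the null hypotheses are true, $\limsup\FDR\le q$.
\end{thm}

\begin{proof}
The second statement is Proposition \ref{simes} with $t=q$. For the first we use the linking argument of Su (2018). If $\FDP\ge x>0$, then $V\ge1$ true null p-values are at most $qR/m\le V(q/x)/m$, so $E_{q/x}$ occurs. By Fatou's lemma for bounded functions,
\[
\limsup\FDR\le\int_0^1\limsup\Pr(E_{q/x})\,dx\le\int_0^1\min(1,q/x)\,dx=q\{1+\log(1/q)\}.\qedhere
\]
\end{proof}

It follows that in large problems a check of the usual analysis on uniformly random gene lists will reveal no problem. The failure appears when some sets are enriched, and then the logarithm in Theorem \ref{upper} is necessary.

\begin{thm}\label{lower}
For any $0<q<c<1-q$ there is a regular sequence, with genes that are independent before conditioning on the size of the list, for which the usual analysis at level $q$ satisfies
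\begin{equation}\label{low}
\liminf\FDR\ge q\left\{\frac1{1+q}+(1-c-q)\log\frac cq\right\}.
\end{equation}
\end{thm}

The proof is in Appendix B. Taking $c=1/2$ shows that the bound exceeds $q$ for every $q\le0.2$. Taking $c=1/\log(1/q)$ shows that the bounds in the two theorems are both asymptotic to $q\log(1/q)$ as $q\to0$.

The idea of the construction is as follows. The enriched sets are arranged so that, at each of many thresholds, the BH procedure is just short of the number of small p-values that it needs. A group of null sets that reaches a threshold supplies the missing number. If the group goes beyond this threshold, it takes places on the list away from the enriched sets, and the number is missing again. The procedure therefore stops at the p-value of the null group itself, which is where the false discoveries weigh the most.

\begin{rem}
An investigator who keeps the usual p-values may lower the level instead of thinning. By Theorem \ref{upper}, the level $0.0087$ gives a limiting FDR of at most $0.05$. By Theorem \ref{lower}, a divisor of $(1+o(1))\log(1/q)$ is needed for a small target $q$. Thinning needs no divisor, and its guarantee is not asymptotic.
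\end{rem}

\section{Discussion}
The closest positive result that we know is that of Loper et al.\ (2022), who establish positive regression dependence for suitable combinations of independent p-values over overlapping sets of nodes in a graph. There each null distribution is known in advance. In enrichment analysis the baseline rate is unknown, and each set is judged against the rest of the same list. Inequality (\ref{odds}) is what removes this difficulty. Randomizing a total in order to decouple its parts is the familiar idea of Poissonization, and the bounded ratio of consecutive geometric probabilities is also used in differential privacy (Ghosh et al., 2012). A general alternative is the conditional calibration of Fithian and Lei (2022), which calibrates a threshold for each hypothesis separately and may need a final random pruning.

On the negative side, Hochberg and Rom (1995) showed that the Simes test can be liberal under negative correlation. Su (2018) obtained the rate $q\log(1/q)$ by letting the non-null p-values be chosen adversarially after the null ones are seen. Our construction shows that a fixed collection of gene sets can imitate this adversary. For Gaussian statistics, Dobriban (2026) and Lei (2026) gave examples in which the BH procedure exceeds its level, and Wei (2026) bounded the size of the one-sided Simes test by $2e$ times its level under any correlation. Those results do not apply to hypergeometric p-values, for which Proposition \ref{simes} gives the asymptotic constant 1.

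Our results have some limitations. The background genes are assumed to be exchangeable, as they are by the hypergeometric test itself. Co-expression within a null set can invalidate even a single such p-value (Goeman and B\"uhlmann, 2007), and we do not address this. A set that contains both background and other genes is counted as non-null, even if it is not enriched on average. The collection in Theorem \ref{lower} is built to be unfavorable, and we make no claim about the inflation for any particular database. The exact worst case at a fixed $q$, between the bounds of Table \ref{tab}, remains unknown.

Finally, the Thinned BH Procedure is randomized, and its guarantee refers to a single thinning. Theorem \ref{power} limits the role of chance in large problems, but for short lists the loss may be noticeable. It would be of interest to find a nonrandomized procedure that shares the properties in Theorems \ref{main} and \ref{power}.

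\section{Appendix}
\subsection{Appendix A}
\begin{center}\textit{Proof of Proposition \ref{surv}}\end{center}
All limits are along a regular sequence, so that $n\to\infty$ and $f\to0$, and they are uniform in the set size $a\le fN$, which we drop from the notation. Let $h(i)$ and $b_\rho(i)$ be the point probabilities corresponding to the tails $H$ and $B_\rho$. We use two classical facts about a binomial variable $X$ with variance $v$. The first is Bernstein's inequality, $\Pr(|X-EX|\ge\sqrt{2v\lambda}+\lambda)\le2e^{-\lambda}$. The second is the local limit theorem: with $\phi$ the standard normal density,
\[
\sup_k\big|\sqrt v\,\Pr(X=k)-\phi\{(k-EX)/\sqrt v\}\big|\to0\qquad\text{as }v\to\infty .
\]

\emph{Step 1: comparison of the tails.} We show that for each fixed $\delta>0$, eventually
\begin{equation}\label{tails}
|B_\rho(j)-H(j)|\le\delta\{H(j)+1/m\}\qquad\text{for all $j$, and all $\rho$ with }|N\rho-n|\le3\sqrt n .
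\end{equation}
Conditioning $N$ independent Bernoulli variables on their sum gives
\[
\frac{h(i)}{b_\rho(i)}=\frac{\Pr(\Bin(N-a,\rho)=n-i)}{\Pr(\Bin(N,\rho)=n)} .
\]
Since $n\le N/2$, the variance $v=N\rho(1-\rho)$ eventually lies in $[n/3,2n]$. The variance in the numerator is $v(1+o(1))$. By the local limit theorem the ratio is bounded by a constant $C$, and it tends to 1 uniformly on any window $|i-a\rho|\le o(\sqrt n)$.

Fix $\delta'\in(0,1)$, let $\lambda=\log(2m/\delta')$, and take the window of half-width $\sqrt{2fv\lambda}+\lambda$. This is $o(\sqrt n)$ by (\ref{reg}). By Bernstein's inequality the mass of $b_\rho$ outside the window is at most $\delta'/m$, so that of $h$ is at most $C\delta'/m$. Hence $|B_\rho(j)-H(j)|\le o(1)H(j)+(1+C)\delta'/m$, and (\ref{tails}) follows.

\emph{Step 2: a bound on the hazard.} Let $\pi$ be as in Procedure \ref{thin}, and $\pi'=\pi e^{-1/\sqrt n}$. Both are covered by (\ref{tails}). Therefore $B_\pi(j)/B_{\pi'}(j)\to1$ uniformly over those $j$ for which $B_\pi(j)\ge\gamma/(2m)$. Now
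\[
\frac{d\log B_\rho(j)}{d\log\rho}=\frac{j\,b_\rho(j)}{B_\rho(j)},
\]
and the right side is nonincreasing in $\rho$, because $b_\rho(i)/b_\rho(j)$ is nondecreasing in $\rho$ for $i\ge j$. Integrating from $\pi'$ to $\pi$, we find numbers $\zeta\to0$ such that
\begin{equation}\label{haz}
\frac{j\,b_\pi(j)}{B_\pi(j)}\le\sqrt n\,\log\frac{B_\pi(j)}{B_{\pi'}(j)}\le\zeta\sqrt n\qquad\text{whenever }B_\pi(j)\ge\frac{\gamma}{2m}.
\end{equation}

\emph{Step 3: the effect of the deletions.} We may assume that $(1+\varepsilon)t<1$. Let $k\ge1$ be the smallest integer with $H(k)\le t$, and $j\ge0$ the largest integer with $B_\pi(j)>(1+\varepsilon)t$. By (\ref{tails}), eventually $B_\pi(k)\le(1+\varepsilon/2)t$. Thus $j<k$ and
\begin{equation}\label{gap}
\sum_{l=j}^{k-1}b_\pi(l)=B_\pi(j)-B_\pi(k)\ge\frac\varepsilon4B_\pi(j).
\end{equation}
For $l<k$ we have $H(l)>t$, so eventually $B_\pi(l)\ge t/2$ and (\ref{haz}) applies. If $j\ge k/2$, each term of the sum in (\ref{gap}) is therefore at most $2\zeta\sqrt n\,B_\pi(j)/k$. If $j<k/2$, then $k/(k-j)<2$. In both cases
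\[
\frac k{k-j}\le\max\big(2,\,8\zeta\sqrt n/\varepsilon\big).
\]
Since $p_i\le t$, the list contains at least $k$ genes of $A_i$. Fix $k$ of them. If $\tilde p_i>(1+\varepsilon)t$, at least $k-j$ of these were deleted. Each is deleted with probability $E(\Delta)/n\le1/\sqrt n$, so Markov's inequality gives
\[
\Pr\big(\tilde p_i>(1+\varepsilon)t\mid D=d\big)\le\frac{k}{(k-j)\sqrt n}\le\max\big(2/\sqrt n,\,8\zeta/\varepsilon\big).
\]
The right side tends to zero and does not depend on $d$, $i$ or $t$. \qed

\subsection{Appendix B}
\begin{center}\textit{Proof of Theorem \ref{lower}}\end{center}

\subsubsection{The construction}
The sequence is indexed by an integer $L\to\infty$. Let
\[
\mu=\lceil(\log L)^2\rceil,\qquad n=L\mu+2\mu,\qquad W=L^3,\qquad m=(L+\lceil1/q\rceil)W .
\]
There are $L$ disjoint \emph{blocks} of $a$ background genes each, with odds 1, and $2\mu$ \emph{active} genes with odds $w>1$. Thus $N=La+2\mu$. The numbers $a$ and $w$ will be taken large for each $L$. Let $x_l$ be the number of listed genes in block $l$. As $a,w\to\infty$, all the active genes are listed with probability tending to 1, and $(x_1,\ldots,x_L)$ converges to the multinomial distribution with $L\mu$ trials and equal probabilities. For $0\le b\le2\mu$, the p-value of a set of size $a+b$ with $j$ listed genes converges to
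\[
T(j)=\Pr(\Bin(n,1/L)\ge j).
\]
Define $u_j=LT(j)$ and $r_j=\lfloor mT(j)/q\rfloor+1$, and let
\[
j_0=\min\{j:u_j\le c\},\qquad j_1=\max\{j:mT(j)/q\ge W+2\mu L\}.
\]
We record three facts, valid as $L\to\infty$.

(i) If $u_j\ge q/2$, Bernstein's inequality gives $j\le\mu+O(\mu^{3/4})$. The ratio of the binomial probabilities at $i+1$ and $i$ is $(n-i)/\{(i+1)(L-1)\}$, which is at least $1-o(1)$ in this range. Hence $T(j+1)/T(j)\to1$ uniformly over these $j$. Since $T(\mu)\ge1/2$, it follows that $u_{j_0}\to c$, and eventually $\mu<j_0\le j_1<2\mu$.

(ii) The mode of $\Bin(n,1/L)$ is eventually $\mu$. So if $j\ge\mu$ and $mT(j)/q\ge W$, then
\begin{equation}\label{sep}
m\{T(j)-T(j+1)\}/q\ge W/(n+1)>2\mu L+2 .
\end{equation}

(iii) In the multinomial distribution $x_1\sim\Bin(L\mu,1/L)$. Therefore $\Pr(x_1\ge j)\le T(j)$, and uniformly in $j\le2\mu$,
\[
\frac{L\Pr(x_1=j)}{u_j-u_{j+1}}=\binom{L\mu}{j}\binom nj^{-1}\Big(1-\frac1L\Big)^{-2\mu}\to1 .
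\]
Also $u_{2\mu}\to0$, by Bernstein's inequality.

For $j_0\le j\le j_1$ put
\[
\Lambda_j=r_j-W+1-L(3\mu+1-j),
\]
and put $\Lambda_{j_1+1}=0$. By the definition of $j_1$ and by (\ref{sep}), this sequence is strictly decreasing. Choose $s_j$ with $T(j)<s_j<qr_j/m$, and define $\gamma_j$ by $1-(1-\gamma_j)^n=s_j$. Let \emph{rung} $j$ be the set consisting of one active gene and the first $\lfloor\gamma_jN\rfloor$ background genes. When only its active gene is listed, its p-value converges to $s_j$. The collection consists of:
\begin{itemize}
\item[(a)] $W$ copies of each block;
\item[(b)] for each block and each $b=1,\ldots,2\mu$, the union of the block with the first $b$ active genes;
\item[(c)] $\Lambda_j-\Lambda_{j+1}$ copies of rung $j$, for $j_0\le j\le j_1$;
\item[(d)] sets consisting of a single background gene, as many as are needed to bring the total to $m$.
\end{itemize}
The false null hypotheses are those in (b) and (c). Their number is
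\begin{equation}\label{m1}
M=2\mu L+\Lambda_{j_0}=W\{c/q-1+o(1)\},
\end{equation}
so (a)--(c) indeed contain fewer than $m$ sets. Since $f=O(1/L)$ and $\log m=O(\log L)$, the sequence is regular.

Let $G$ be the event that all the active genes are listed, and that no background gene of a set in (c) or (d) is listed. As $a,w\to\infty$, the limiting probability that $G$ fails is at most $s_{j_0}\le2/L$. For each large $L$, we may therefore fix $a$ and $w$ so that $\Pr(G)\ge1-3/L$, and the distribution of $(x_1,\ldots,x_L)$ is within $1/L$ of the multinomial one in total variation. We also require that the p-values discussed above be within a factor $1+1/L$ of their limits, and that every strict inequality between one of these limits and a BH threshold $qr/m$ hold for the p-value itself. In particular, a set rejected by BH has limiting p-value at most $qR/m$.

\subsubsection{The behavior of the procedure}
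Throughout this part we assume that $G$ occurs. The sets in (d) then have p-value 1 and are not rejected.

For $j_0\le j\le j_1$, let $C_j$ be the number of sets in (a) and (b) with at least $j$ listed genes, plus the number $\Lambda_j$ of rungs with index at least $j$. All these sets have p-values below $qr_j/m$, so they are all rejected if $C_j\ge r_j$. Among the sets in (b), block $l$ contributes $2\mu+1+x_l-j-(x_l-j+1)_+$ to this number. Since $\sum_lx_l=L\mu$,
\begin{equation}\label{count}
C_j=r_j-W+1+\sum_{l:\,x_l\ge j}\{W-1-(x_l-j)\}.
\end{equation}
Call block $l$ \emph{high} if $x_l\ge j_0$. If there is exactly one high block, with count $x$, then (\ref{count}) shows that
\begin{equation}\label{only}
C_j\ge r_j\ \text{ if and only if }\ j=x,\quad\text{and in this case }C_j=r_j.
\end{equation}

By (\ref{sep}), at most one count $x$ satisfies $W\le mT(x)/q<W+2\mu L$. By (i) and (iii), the probability that some block has this count tends to zero, and we assume from now on that none has.

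\emph{All copies of all high blocks are rejected.} If there are at least two high blocks, (\ref{count}) gives $C_{j_0}\ge r_{j_0}+W-1-L\mu\ge r_{j_0}$. If there is only one, with count $x\le j_1$, we use (\ref{only}). If $x>j_1$, then $T(x)<qW/m$, and its own $W$ copies suffice. As at most $M$ rejections are correct, when there are $k\ge1$ high blocks we have
\begin{equation}\label{crude}
\FDP\ge\frac{k}{k+M/W}.
\end{equation}

\emph{A sharper bound for an isolated block.} Fix $\varepsilon>0$ and let $c'=c+q+\varepsilon$. Let $F_l$ be the event that for some $v\ge1$, at least $v$ blocks $l'\ne l$ have $u_{x_{l'}}\le vc'$. Call block $l$ \emph{isolated} if it is high and $F_l$ does not occur. It is then the only high block. We claim that in this case
\begin{equation}\label{iso}
R\le\max(r_{x_l},\,W+2\mu L).
\end{equation}

Suppose that copies of $v\ge1$ other blocks are rejected. Then $R\le(v+1)W+M$. By (\ref{m1}), each of these blocks has $u_{x_{l'}}\le LqR/m\le qv+c+o(1)\le vc'$, so $F_l$ occurs, a contradiction. Thus at most $W+2\mu L$ of the rejected sets belong to (a) and (b). If no rung is rejected, (\ref{iso}) follows.

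Otherwise let $j$ be the smallest index of a rejected rung. Then $qR/m\ge s_j>T(j)$, so $R\ge r_j$. On the other hand, by (\ref{sep}) applied at $j-1$,
\[
R\le W+2\mu L+\Lambda_j\le r_j+2\mu L+1<mT(j-1)/q .
\]
Every rejected set in (a) and (b) therefore has at least $j$ listed genes, and $R\le C_j$. Hence $C_j\ge r_j$, and (\ref{only}) gives $j=x_l$ and $R=r_{x_l}$. This proves (\ref{iso}).

Since $r_x/W\le\{m/(LW)\}u_x/q+1/W$ and $m/(LW)\to1$, it follows that when block $l$ is isolated,
\begin{equation}\label{fine}
\FDP\ge W/R\ge\min(1,q/u_{x_l})-o(1).
\end{equation}

\subsubsection{The expectation}
Let $Z_l$ be the number of high blocks other than $l$, and let $g(u)=\min(1,q/u)-q/c$, which is nonnegative on $[0,c]$. By (\ref{m1}), (\ref{crude}) and (\ref{fine}), outside an event of vanishing probability,
\begin{equation}\label{sum}
\FDP\ge\sum_{l=1}^L\I_{\{x_l\ge j_0\}}\left\{\frac1{Z_l+1+M/W}+g(u_{x_l})\,\I_{F_l^c}\right\}-o(1).
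\end{equation}
The sum is bounded by 2, so we may compute its expectation under the multinomial distribution.

Given $x_1=j$, the other counts are multinomial with $L\mu-j$ trials, and so are stochastically decreasing in $j$. If $Y\ge0$ is a nondecreasing function of these counts, then for every $j\ge j_0$,
\begin{equation}\label{neg}
E(Y\mid x_1=j)\le E(Y\mid x_1<j_0)\le\frac{E(Y)}{1-c/L}.
\end{equation}
We have $E(Z_1)\le c$. For large $L$, the event $F_1$ implies that for some $v\ge1$, at least $vW$ true null p-values are at most $vW(c'+\varepsilon)/m$. Thus $F_1\subseteq E_{c'+\varepsilon}$, and Proposition \ref{simes} gives $\Pr(F_1)\le c+q+2\varepsilon+o(1)$. Next, by (i) and (iii),
\[
L\Pr(x_1\ge j_0)\to c,\qquad L\,E\big\{g(u_{x_1})\I_{\{x_1\ge j_0\}}\big\}\to\int_0^cg(u)\,du=q\log\frac cq .
\]
For the second limit, note that $g$ is continuous and is constant on $[0,q]$, and that the mesh of the points $u_j$ in $[q/2,c]$ tends to zero.

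We now take expectations in (\ref{sum}), conditioning on $x_l$ in the $l$th term. Apply (\ref{neg}) to $Z_1$ and to $\I_{F_1}$, and Jensen's inequality to the first term in the braces. For $\varepsilon$ small enough this gives
\[
\liminf\FDR\ge\frac{c}{c+c/q}+(1-c-q-2\varepsilon)\,q\log\frac cq .
\]
Letting $\varepsilon\to0$ proves (\ref{low}). \qed

\begin{rem}
The repeated sets are only a convenience. Add to each copy a different background gene from outside it, and include in $G$ the requirement that none of these genes is listed. Since $m$ and $n$ stay fixed as $a\to\infty$, all the limits above are unchanged, and the sets become distinct.
\end{rem}

\section{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Benjamini, Y. and Bogomolov, M.} (2014) Selective inference on multiple families of hypotheses. \textit{Journal of the Royal Statistical Society, Series B}, \textbf{76}, 297--318.

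\textsc{Benjamini, Y. and Hochberg, Y.} (1995) Controlling the false discovery rate: a practical and powerful approach to multiple testing. \textit{Journal of the Royal Statistical Society, Series B}, \textbf{57}, 289--300.

\textsc{Benjamini, Y. and Yekutieli, D.} (2001) The control of the false discovery rate in multiple testing under dependency. \textit{Annals of Statistics}, \textbf{29}, 1165--1188.

\textsc{Benjamini, Y. and Yekutieli, D.} (2005) False discovery rate-adjusted multiple confidence intervals for selected parameters. \textit{Journal of the American Statistical Association}, \textbf{100}, 71--81.

\textsc{Chi, Z., Ramdas, A. and Wang, R.} (2025) Multiple testing under negative dependence. \textit{Bernoulli}, \textbf{31}, 1230--1255.

\textsc{Dobriban, E.} (2026) The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

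\textsc{Fithian, W. and Lei, L.} (2022) Conditional calibration for false discovery rate control under dependence. \textit{Annals of Statistics}, \textbf{50}, 3091--3118.

\textsc{Ghosh, A., Roughgarden, T. and Sundararajan, M.} (2012) Universally utility-maximizing privacy mechanisms. \textit{SIAM Journal on Computing}, \textbf{41}, 1673--1693.

\textsc{Goeman, J.J. and B\"uhlmann, P.} (2007) Analyzing gene expression data in terms of gene sets: methodological issues. \textit{Bioinformatics}, \textbf{23}, 980--987.

\textsc{Hochberg, Y. and Rom, D.} (1995) Extensions of multiple testing procedures based on Simes' test. \textit{Journal of Statistical Planning and Inference}, \textbf{48}, 141--152.

\textsc{Khatri, P., Sirota, M. and Butte, A.J.} (2012) Ten years of pathway analysis: current approaches and outstanding challenges. \textit{PLoS Computational Biology}, \textbf{8}, e1002375.

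\textsc{Lei, L.} (2026) How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

\textsc{Loper, J.H., Lei, L., Fithian, W. and Tansey, W.} (2022) Smoothed nested testing on directed acyclic graphs. \textit{Biometrika}, \textbf{109}, 457--471.

\textsc{Maere, S., Heymans, K. and Kuiper, M.} (2005) BiNGO: a Cytoscape plugin to assess overrepresentation of Gene Ontology categories in biological networks. \textit{Bioinformatics}, \textbf{21}, 3448--3449.

\textsc{Reimand, J., Kull, M., Peterson, H., Hansen, J. and Vilo, J.} (2007) g:Profiler, a web-based toolset for functional profiling of gene lists from large-scale experiments. \textit{Nucleic Acids Research}, \textbf{35}, W193--W200.

\textsc{Simes, R.J.} (1986) An improved Bonferroni procedure for multiple tests of significance. \textit{Biometrika}, \textbf{73}, 751--754.

\textsc{Su, W.J.} (2018) The FDR-linking theorem. arXiv:1812.08965.

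\textsc{Wei, Z.} (2026) Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

\textsc{Yu, G., Wang, L.-G., Han, Y. and He, Q.-Y.} (2012) clusterProfiler: an R package for comparing biological themes among gene clusters. \textit{OMICS}, \textbf{16}, 284--287.

\endgroup
\end{document}
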